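\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\LO{\mathrm{LO}}
\def\CO{\mathrm{CO}}
\def\rt{\widetilde{\mathrm{rot}}}
\def\cc{\mathfrak{c}}

\title{The cardinality of a semiconjugacy class of circular orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ba and Clay, extending a theorem of Linnell, proved that a semiconjugacy class of circular orderings cannot be countably infinite. We determine exactly which infinite cardinalities occur. There is a group of cardinality $\kappa$ with a class of infinite cardinality $\lambda$ if and only if $\lambda\geq\kappa^{\aleph_0}$ and $\{0,1\}^\kappa$ has a closed subset with $\lambda$ points, and the class can always be taken to be the space of left-orderings. Our construction also realizes every totally disconnected compact Hausdorff space as a clopen subset of a space of left-orderings.
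\end{abstract}

\maketitle

\section{Introduction}

For a group $G$, let $\LO(G)$ and $\CO(G)$ be the compact spaces of left-invariant total orderings and left-invariant circular orderings of $G$. Tararin classified the groups with $\LO(G)$ finite and nonempty (see \cite{DNR}). That $\LO(G)$ is never countably infinite was shown by Zenkov for locally indicable groups \cite{Ze} and by Linnell in general \cite{Li}. Clay, Mann and Rivas proved the corresponding results for $\CO(G)$ \cite{CMR}.

Ba and Clay \cite{BC} defined semiconjugacy of circular orderings for groups of any cardinality, and identified $\LO(G)$ with one semiconjugacy class. Their main theorem says that a class is either uncountable or has $2^k$ elements for an integer $k$, and it describes the group in the second case. This leaves open the size of a class in the first case. For countable groups the size is $\cc=2^{\aleph_0}$, by metrizability. In general one might guess that it is always a power of two. This is false, and the following theorem gives the complete answer.

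\begin{theorem}\label{main}
For infinite cardinals $\kappa$ and $\lambda$, the following are equivalent.
\begin{enumerate}
\item Some group of cardinality $\kappa$ has a semiconjugacy class of circular orderings of cardinality $\lambda$.
\item Some group of cardinality $\kappa$ has exactly $\lambda$ left-orderings.
\item $\lambda\geq\kappa^{\aleph_0}$, and $\{0,1\}^\kappa$ has a closed subset of cardinality $\lambda$.
\end{enumerate}
\end{theorem}

No hypothesis beyond ZFC is used. The second condition in (3) is forced by compactness, so the theorem says that there is exactly one further restriction. That restriction is the following strengthening of the results of Linnell and of Ba and Clay.

\begin{theorem}\label{lower}
Every infinite semiconjugacy class $S\subset\CO(G)$ satisfies $|S|\geq|G|^{\aleph_0}$.
\end{theorem}

The converse requires groups all of whose left-orderings are under control. Write $U_g\subset\LO(G)$ for the clopen set of orderings in which $g$ is positive.

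\begin{theorem}\label{realize}
Let $\kappa$ be infinite and let $X\subset\{0,1\}^\kappa$ be closed and nonempty. There are a group $G$ of cardinality $\kappa$, elements $z,b\in G$, and a continuous map $\pi:\LO(G)\to X$ such that:
\begin{enumerate}
\item every fibre of $\pi$ has cardinality $\kappa^{\aleph_0}$;
\item $\pi$ restricts to a homeomorphism $U_z\cap U_b\to X$.
\end{enumerate}
\end{theorem}

Part (2) has content for countable groups as well. It shows that Linnell's theorem has no local version, since $\LO(G)$ can have a countably infinite clopen subset. It also shows that the Cantor--Bendixson rank of $\LO(G)$, discussed in \cite{CR}, has no countable bound over countable groups. The closest result we know concerns spaces of bi-orderings, where Kazmi obtained every finite rank \cite{Ka}.

Several of our tools have earlier sources. The use of the conjugation action to count orderings follows \cite{Li, CMR, BC}. Ordering a group through a planar structure on a tree is a known device; compare \cite{BS, DS}, and \cite{CG} for amalgams. We iterate HNN extensions as in \cite{HNN}, in order to force rotation numbers by relations in the spirit of \cite{Ca}. The element $b$ is modelled on the isolated orderings of $B_3$ and $F_2\times\Z$ in \cite{DD, MR}.

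\subsection{Organization}
Section \ref{background} translates semiconjugacy classes into sets of left-orderings. Theorem \ref{lower} is proved in Section \ref{lower section}. Section \ref{trees} builds circular orderings with few cuts from actions on trees. These are used in Section \ref{realization} to prove Theorems \ref{realize} and \ref{main}.

\section{Background and notation}\label{background}

\subsection{Convex subgroups}
We refer to \cite{DNR} for the facts in this subsection. We identify a left-ordering with its positive cone. Its convex subgroups form a chain, and a \emph{jump} is a pair $C\subsetneq D$ of consecutive members of this chain. Each $g\neq id$ lies in $D\setminus C$ for exactly one jump. Reversing the signs on $D\setminus C$, for any set of jumps, produces another left-ordering.

H\"older's theorem says that an Archimedean ordered group embeds in $\R$. Conrad's theorem says that if for all positive $f,g$ there is $n\geq1$ with $fg^n>g$, then in each jump $C$ is normal in $D$ and $D/C$ is Archimedean.

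A \emph{relative ordering} of a left-orderable group $G$ is a pair $(C,<)$, where $C$ is a subgroup and $<$ is a $G$-invariant total order on $G/C$. We then call $C$ \emph{relatively convex}. A relative ordering combines lexicographically with any left-ordering of $C$ to give a left-ordering of $G$ in which $C$ is convex. In particular $|\LO(C)|\leq|\LO(G)|$. Relative convexity is transitive and is preserved by arbitrary intersections.

A \emph{segment} of a totally ordered set will mean a nonempty proper initial segment. Let $I$ be a segment of a left-ordered group $(G,<)$. Its stabilizer $G_I$ is a proper relatively convex subgroup. Given ${\prec}\in\LO(G_I)$, we write $<_{I,\prec}$ for the left-ordering with positive cone
\[
\{g\mid gI\supsetneq I\}\cup\{g\in G_I\mid g\succ id\}.
\]
When $\prec$ is the restriction of $<$, we write $<_I$.

\subsection{Semiconjugacy}
A \emph{circular order} on a set $Y$ is an alternating cocycle $c:Y^3\to\{0,\pm1\}$ that is nonzero on triples of distinct points. A left-invariant circular order $c$ on a group $\Gamma$ determines a left-ordered central extension $\widetilde\Gamma_c$, with underlying set $\Gamma\times\Z$ \cite[Construction 4.1]{BC}. This construction is compatible with passing to subgroups.

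Conversely, let $z$ be a central element of infinite order in a group $E$. Put $\Gamma=E/\langle z\rangle$ and write $\bar g\in\Gamma$ for the image of $g$. Let $\LO(E,z)$ be the set of left-orderings in which $z$ is positive and cofinal. For such an ordering define $[g]\in\Z$ by $z^{[g]}\leq g<z^{[g]+1}$. The order on $[id,z)$ induces a circular ordering $c$ of $\Gamma$, and $g\mapsto(\bar g,[g])$ is an isomorphism of ordered groups $E\to\widetilde\Gamma_c$ \cite[Proposition 2.9]{CG}.

The \emph{translation number} $\rho(g)=\rt_<(g)=\lim [g^n]/n$ is invariant under conjugation and satisfies $\rho(g^mz^k)=m\rho(g)+k$. If $\rho(g)>0$ then all conjugates of $g$ are positive, so $gy>y$ for every $y\in E$. One sets
\[
\mathrm{rot}_c(\bar g)=\rho(g)\bmod\Z,\qquad \tau_c(\bar g,\bar h)=\rho(gh)-\rho(g)-\rho(h).
\]

We use the following results of \cite[Theorem 1.1 and Section 4]{BC}. Circular orderings $c,d$ are semiconjugate if and only if $\mathrm{rot}_c=\mathrm{rot}_d$ and $\tau_c=\tau_d$. Each class is compact, invariant under conjugation, and finite or uncountable. For left-orderable $\Gamma$, the natural copy of $\LO(\Gamma)$ in $\CO(\Gamma)$ is a class.

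The next lemma is classical for homeomorphisms of the circle.

\begin{lemma}\label{defect}
We have $|\rho(gh)-\rho(g)-\rho(h)|\leq1$, with strict inequality if $\rho(g)\notin\Z$.
\end{lemma}
\begin{proof}
Let $k,l$ be the nearest integers with $k<\rho(g)<l$. Then $z^ky<gy<z^ly$ for all $y$, and induction gives $(z^kh)^n<(gh)^n<(z^lh)^n$. Hence $k\leq\rho(gh)-\rho(h)\leq l$.
\end{proof}

Write $\LO(E,\rho)$ for the set of orderings in $\LO(E,z)$ with translation number $\rho$.

\begin{lemma}\label{class}
Let ${<}\in\LO(E,z)$ have translation number $\rho$ and induce $c\in\CO(\Gamma)$.
\begin{enumerate}
\item $\LO(E,\rho)$ consists of the positive cones containing $\{g\mid\rho(g)>0\}$. It is therefore compact and invariant under conjugation.
\item Passing to $\Gamma$ is a bijection from $\LO(E,\rho)$ to the semiconjugacy class of $c$.
\item The members of $\LO(E,\rho)$ are exactly the orderings $<_{I,\prec}$.
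\end{enumerate}
\end{lemma}
\begin{proof}
(1) One inclusion was noted above. If the cone of $<'$ contains this set, then $z^k<'g<'z^l$ whenever $k<\rho(g)<l$, which gives the other.

(2) Let $d$ be semiconjugate to $c$. Since $\mathrm{rot}_d=\mathrm{rot}_c$, each $\bar g$ has a unique lift $\theta_d(g)\in\widetilde\Gamma_d$ with translation number $\rho(g)$. Since $\tau_d=\tau_c$, the map $\theta_d$ is a homomorphism, hence an equivalence of extensions. Pulling back by it gives a member of $\LO(E,\rho)$ inducing $d$. Conversely, if a member of $\LO(E,\rho)$ induces $d$, the associated order isomorphism $E\to\widetilde\Gamma_d$ preserves translation numbers. So $d$ is semiconjugate to $c$, and this isomorphism is $\theta_d$.

(3) If $\rho(g)>0$ then $gI\supseteq I$, and $g^nI\supseteq zI\supsetneq I$ for large $n$. Thus $gI\supsetneq I$, and $<_{I,\prec}$ belongs to $\LO(E,\rho)$ by (1). Conversely, given ${<'}\in\LO(E,\rho)$, let $I$ be the $<$-downward closure of $\{h\mid h\leq' id\}$. Each such $h$ has $\rho(h)\leq0$, so $h<z$ and $I$ is a segment. As $gI$ is the downward closure of $\{h\mid h\leq' g\}$, we have $gI\supseteq I$ for $g>'id$ and $gI\subseteq I$ for $g<'id$. Hence $<'$ has the required form.
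\end{proof}

\subsection{Cuts}\label{cuts}
A \emph{cut} of a circularly ordered set $(Y,c)$ is a total order $\prec$ on $Y$ such that $y_1\prec y_2\prec y_3$ implies $c(y_1,y_2,y_3)=1$. Any two cuts differ by moving an initial part to the end.

Suppose that $z$ is an automorphism of a totally ordered set $\widetilde Y$, with $zy>y$ for all $y$ and all orbits unbounded in both directions. For each segment $I$, the set $zI\setminus I$ maps bijectively to $Y=\widetilde Y/\langle z\rangle$. The resulting total orders on $Y$ are precisely the cuts of one circular order. Two segments give the same cut exactly when they differ by a power of $z$.

We apply this to ${<}\in\LO(E,z)$. The stabilizer of a segment of $E$ maps isomorphically onto the stabilizer in $\Gamma$ of the corresponding cut. If $\bar g$ fixes a cut, then $gI=z^kI$ for some $I$ and $k$, so $\rho(g)=k$. Conversely, if $\rho(g)=k\in\Z$, then $\bar g$ fixes the cut given by the segment
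\[
I(g)=\{y\in E\mid y\leq (gz^{-k})^n\text{ for some }n\in\Z\}.
\]

\section{A lower bound for semiconjugacy classes}\label{lower section}

We begin by bounding the index of a relatively convex subgroup.

\begin{lemma}\label{index}
Let $C$ be a relatively convex subgroup of a left-orderable group $D$. If $D/C$ has $r$ invariant total orders and $C$ has $s$ conjugates, then $[D:C]\leq r\cdot s\cdot\cc$.
\end{lemma}
\begin{proof}
Fix a left-ordering in which $C$ is convex, and let $J$ be its set of jumps above $C$. Reversing jumps shows that $2^{|J|}\leq r$. The normalizer of $C$ acts on $D/C$ by right multiplication and permutes the invariant orders. The stabilizer $N$ of the chosen order therefore has index at most $rs$ in $D$, and $N/C$ is bi-ordered.

For $n\in N$ with $nC>C$, consider
\[
\{g\in D\mid n^{-k}C<gC<n^kC\text{ for some }k\geq1\}.
\]
If $gC<n^kC$ and $hC<n^lC$, then $ghC<gn^lC<n^{k+l}C$ and $n^{-k}C<g^{-1}C$. The same holds with the inequalities reversed. So this set is a subgroup, and it is the smallest convex subgroup containing $n$. It follows that distinct Archimedean classes of $N/C$ lie in distinct jumps of $D$. Thus $N/C$ has at most $|J|$ jumps.

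By H\"older's theorem, each jump $A\subsetneq B$ of $N/C$ has index at most $\cc$. Label the left cosets of $A$ by real numbers, injectively within each left coset of $B$. An element of $N/C$ is determined by its labels for all the jumps. Hence $|N/C|\leq\cc^{|J|}\leq\cc\cdot r$.
\end{proof}

Fix a cardinal $\lambda\geq\cc$. Call a cardinal $\nu$, or a set of that cardinality, \emph{small} if $\nu^{\aleph_0}\leq\lambda$, and \emph{large} otherwise. The small cardinals include $\cc$, and are closed under finite products and under $\nu\mapsto\nu^{\aleph_0}$.

When $\lambda$ is itself large, let $\mu\leq\lambda$ be the least large cardinal. Then $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$, while $\mu^{\aleph_0}>\mu$. So $\mu$ is an uncountable cardinal of countable cofinality, and successors of small cardinals are small. In this case we fix infinite cardinals $\mu_1<\mu_2<\cdots$ with supremum $\mu$. They satisfy
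\begin{equation}\label{product}
\prod_n\mu_n=\mu^{\aleph_0}>\lambda.
\end{equation}

The first half of the next proof is a standard argument from the theory of ordered permutation groups \cite{Gl}. The second half uses Kurepa's inequality: if every disjoint family of open sets in a linearly ordered space has size at most $\nu\geq\aleph_0$, then the space has a dense subset of size at most $\nu^+$ (see \cite{Ju}).

\begin{lemma}\label{top}
Suppose that $(D,<)$ has a largest proper convex subgroup $C$, and that there are at most $\lambda$ orderings of the form $<_I$. Then some segment has a small $D$-orbit.
\end{lemma}
\begin{proof}
If $D/C$ has two consecutive points, the cosets at finite distance from $C$ make up a convex subgroup larger than $C$. Then $D/C$ is countable and we are done. So assume $D/C$ is densely ordered, and let $L$ be its Dedekind completion, without endpoints. The space $L$ is connected. We identify $p\in L$ with the segment $\{g\mid gC<p\}$.

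Every orbit in $L$ is unbounded in both directions, since $D$ fixes no point. Every orbit is also dense. Otherwise the complement of an orbit closure would have a bounded component containing the point $C$, and the stabilizer of that component would be a proper convex subgroup larger than $C$.

We claim that $|L|\leq\lambda$. Suppose ${<_p}={<_q}$, so that $gp<hp$ implies $gq\leq hq$. Then $\phi(y)=\sup\{gq\mid gp<y\}$ defines a nondecreasing equivariant map $L\to L$. The set where $\phi$ is locally constant is open and invariant. It is not all of $L$, by connectedness, so it is empty. The image of $\phi$ is invariant, hence dense. Therefore $\phi$ is an increasing homeomorphism. Since $\phi(p)\leq q\leq\phi(y)$ for all $y>p$, we have $\phi(p)=q$.

Let $Z$ be the group of increasing homeomorphisms commuting with $D$. It acts freely, because the fixed set of any of its elements is closed and $D$-invariant. So $Z$ is totally ordered by pointwise comparison. It is Archimedean, since an element with an orbit bounded above has a fixed point. Thus $|Z|\leq\cc$. Each fibre of $p\mapsto{<_p}$ lies in a $Z$-orbit, and the claim follows.

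If $\lambda$ is small we are done, so suppose it is large. If for every $n$ every open interval contained $\mu_n$ disjoint open intervals, then nested closed intervals would produce $\prod\mu_n$ points of $L$, contrary to \eqref{product}. So by Kurepa's inequality some open interval has a dense subset of small cardinality $\nu$. Finitely many translates of this interval cover any given compact interval, so all bounded intervals have dense subsets of size at most $\nu$. There is then no bounded strictly monotone sequence of length $\nu^+$. Hence $L$ is a union of at most $\nu^+$ bounded intervals, and has a dense subset of size at most $\nu^+$.

The limits of bounded strictly increasing $\omega$-sequences form a nonempty invariant subset of $L$. Each is the limit of a sequence from the dense subset. So there are at most $(\nu^+)^{\aleph_0}$ of them, and this cardinal is small.
\end{proof}

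\begin{proposition}\label{LO bound}
If $G$ is left-orderable and $|\LO(G)|\leq\lambda$, then $G$ is small.
\end{proposition}
\begin{proof}
Suppose $G$ is large. Lemma \ref{index} with $C$ trivial gives $|G|\leq\lambda$, so $\lambda$ is large and $\mu$ is defined.

For a large relatively convex subgroup $D$, let $\mathcal R(D)$ be the set of relative orderings $(C,<)$ of $D$ with $C$ large and $C\neq D$. Replace $G$ by a subgroup $D$ for which $|\mathcal R(D)|$ is least, and put $\nu=|\mathcal R(G)|$. We still have $|\LO(G)|\leq\lambda$, and now $|\mathcal R(D)|\geq\nu$ for every large relatively convex $D\leq G$.

If $J$ is the set of jumps of a left-ordering, then $2^{|J|}\leq\lambda$, and the ordering has at most $2^{|J|}$ convex subgroups. In particular, $G$ has at most $\lambda$ relatively convex subgroups.

\medskip\noindent\textbf{Case 1.} $\nu>0$. Then $\nu\geq2$, as orders can be reversed. By Lemma \ref{index}, every large relatively convex subgroup has index at most $\nu\cc$. None of these subgroups is minimal, so transfinite recursion gives a strictly decreasing well-ordered chain of them with small intersection. Let $\sigma$ be the least length of such a chain; it is a limit ordinal. The intersection has index at most $(\nu\cc)^{|\sigma|}=\nu^{|\sigma|}$, so this cardinal is large. It equals its own $\aleph_0$-th power, and therefore $\nu^{|\sigma|}>\lambda$.

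Now consider all sequences $(D_{\alpha+1},<_\alpha)\in\mathcal R(D_\alpha)$, $\alpha<\sigma$, where $D_0=G$ and we take intersections at limit ordinals. By minimality of $\sigma$, the intersections taken before stage $\sigma$ are large. So there are at least $\nu$ choices at each stage, and at least $\nu^{|\sigma|}$ sequences. Each sequence is induced by a lexicographic left-ordering of $G$. If an ordering with set of jumps $J$ induces such a sequence, then $|\sigma|\leq|J|$, and it induces at most $(2^{|J|})^{|\sigma|}=2^{|J|}\leq\lambda$ of them. Hence $\nu^{|\sigma|}\leq\lambda$, a contradiction.

\medskip\noindent\textbf{Case 2.} $\nu=0$. Then every proper relatively convex subgroup is small. By Lemma \ref{top}, no left-ordering has a largest proper convex subgroup. So in every left-ordering $Q$, every finite set $F$ lies in a proper convex subgroup. It follows that the smallest $Q$-interval $[F]_Q$ containing $F$ is small. So is the smallest relatively convex subgroup $K_F$ containing $F$. Put
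\[
B_F=\bigcap_{Q\in\LO(G)}[F]_Q\subset K_F.
\]

At most $\lambda$ sequences in $G$ lie in a proper relatively convex subgroup, whereas $|G|^{\aleph_0}>\lambda$. So some countable subgroup $H$ lies in no such subgroup. Then $H$ stabilizes no segment, and is therefore unbounded in both directions in every left-ordering. Let $F$ range over the finite subsets of $H$ containing $id$. For each $a\in G$, the clopen sets $\{Q\mid a\in[F]_Q\}$ form a directed cover of $\LO(G)$, so one of them is all of $\LO(G)$. Thus $G=\bigcup_FB_F$. This union is countable, so the cardinals $|B_F|$ have no small upper bound.

We claim that every conjugacy class of $G$ is small. Choose a minimal nonempty closed conjugation-invariant set $M\subset\LO(G)$, and $P\in M$. Given $g\in G$, choose a proper $P$-convex subgroup $C$ containing $g$, and then $F$ with $|B_F|>|C|$. For $W\subset M$ put $A(W)=\bigcup_{Q\in W}[F]_Q$.

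Suppose $A(W)$ is large for every nonempty clopen $W\subset M$. Starting from $W_0=M$, choose $a_n\in A(W_{n-1})$ and put $W_n=\{Q\in W_{n-1}\mid a_n\in[F]_Q\}$. This gives at least $\mu^{\aleph_0}>\lambda$ sequences $(a_n)$, and by compactness each lies in some $[F]_Q$. That is impossible, since there are at most $\lambda$ sets $[F]_Q$ and each is small. So we can fix a nonempty clopen $W$ with $A(W)$ small.

If $Q=wPw^{-1}\in W$, the $Q$-convex subgroup $wCw^{-1}$ has too few elements to contain $B_F$. It therefore misses some element of $F$, and so one of $wg^{\pm1}w^{-1}$ lies in $[F]_Q\subset A(W)$. By minimality, finitely many conjugates of $W$ cover $M$. Hence the conjugacy class of $g$ lies in finitely many conjugates of $A(W)\cup A(W)^{-1}$. This proves the claim.

Since $wK_Fw^{-1}=K_{wFw^{-1}}$, each $K_F$ has a small number of conjugates. We can therefore choose $F_1\subset F_2\subset\cdots$ with union $H$ so that, writing $K_n=K_{F_n}$, the cardinal $|K_{n+1}|$ exceeds $\mu_n$, $\cc$, $|K_n|$ and the number of conjugates of $K_n$. By Lemma \ref{index}, $K_{n+1}/K_n$ has at least $\mu_n$ invariant total orders. As $G=\bigcup K_n$, combining these lexicographically gives $\prod\mu_n$ left-orderings of $G$. This contradicts \eqref{product}.
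\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{class} we may identify $S$ with $\LO(E,\rho)$, where $E/\langle z\rangle=G$. Each ordering in this set has a largest proper convex subgroup $C$, because no proper convex subgroup contains $z$. Moreover $\rho$ vanishes on $C$, so reordering $C$ does not leave $\LO(E,\rho)$.

We first show that $|S|\geq\cc$. Suppose not. An infinite minimal subset of $\LO(E,\rho)$ would be compact without isolated points, and so have at least $\cc$ points. Hence some $P\in\LO(E,\rho)$ has finitely many conjugates. For $f,g\in P$, choose $n\geq1$ such that $g^n$ normalizes $P$. Then $fg^n>g^n\geq g$, so Conrad's theorem applies.

Let $C$ be the largest proper $P$-convex subgroup. Since $|\LO(C)|<\cc$, it has finitely many jumps. Each has rank one, as a torsion-free abelian group of higher rank has at least $\cc$ orderings. So $C$ is countable. Since $E/C$ is Archimedean, $\rho$ is nonzero outside $C$. Restriction therefore embeds $\LO(E,\rho)$ in the metrizable space $\LO(C)$. A compact metrizable space with fewer than $\cc$ points is countable, so $S$ is finite by \cite[Theorem 1.1]{BC}, a contradiction.

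Now take $\lambda=|S|$. By Lemmas \ref{class}(3) and \ref{top}, there is a segment $I$ whose stabilizer $E_I$ has small index. Lemma \ref{class}(3) also gives $|\LO(E_I)|\leq\lambda$, so $E_I$ is small by Proposition \ref{LO bound}. Hence $E$ and $G$ are small.
\end{proof}

\section{Circular orderings from actions on trees}\label{trees}

For the rest of the paper, fix $\kappa$ and $X$ as in Theorem \ref{realize}. Trivial groups count as cyclic.

\begin{definition}
An ordering in $\LO(E,z)$ is \emph{thin} if $\Gamma=E/\langle z\rangle$ has at most $\kappa^{\aleph_0}$ cuts, every cut has cyclic stabilizer, and $\rt(g)\in\Z$ whenever $\bar g$ has infinite order.
\end{definition}

A cyclic group has at most two left-orderings. So by Lemma \ref{class}(3),
\begin{equation}\label{thin count}
|\LO(E,\rho)|\leq\kappa^{\aleph_0}\quad\text{if $\rho$ is the translation number of a thin ordering.}
\end{equation}

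\subsection{Planar trees}

\begin{construction}\label{planar}
Let $\Gamma$ act without inversions on a tree $T$ with base vertex $o$. Assume that $|T|\leq\kappa$, that no nontrivial element fixes a path of length three, and that both sides of every edge meet $\Gamma o$. Form $T^+$ by attaching a leaf named $\gamma$ to $\gamma o$, for each $\gamma\in\Gamma$. For a vertex $v$ of $T$, let $\mathrm{Lk}(v)$ be the set of edges of $T^+$ at $v$.

Suppose we are given a $\Gamma$-invariant family of circular orders $c_v$ on the sets $\mathrm{Lk}(v)$. Assume each has at most $\kappa^{\aleph_0}$ cuts, and that the stabilizer in $\Gamma_v$ of each cut is cyclic. For distinct leaves $y_1,y_2,y_3$ with median $v$, put
\[
c(y_1,y_2,y_3)=c_v(e_1,e_2,e_3),
\]
where $e_i$ is the edge at $v$ pointing towards $y_i$.
\end{construction}

\begin{lemma}\label{tree lemma}
The function $c$ is a circular ordering of $\Gamma$. Moreover:
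\begin{enumerate}
\item it has at most $\kappa^{\aleph_0}$ cuts, and their stabilizers are cyclic;
\item an element that fixes exactly one vertex $v$ of $T$, and exactly one cut of $\mathrm{Lk}(v)$, fixes at most one cut of $\Gamma$;
\item every hyperbolic element fixes a cut, and lies in a malnormal cyclic subgroup provided $\Gamma$ has no element of order two.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $c$ is invariant and alternating. Call the set of leaves on one side of an edge of $T^+$ a \emph{branch}. Branches are nonempty, and for a branch $B$ with complement $B'$,
\begin{equation}\label{unlinked}
c(y_1,y_2,y)\text{ is independent of }y\in B'\text{ whenever }y_1,y_2\in B.
\end{equation}
Four distinct leaves either lie in four directions from one vertex $v$, or are separated into two pairs by an edge. The cocycle identity follows from that of $c_v$ in the first case, and from \eqref{unlinked} in the second.

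Fix a cut $\prec$ of $\Gamma$. Its restriction to a proper convex subset is determined by $c$. By \eqref{unlinked}, no four increasing elements lie alternately in $B$ and $B'$. So if $B$ is not convex, then $B'$ is convex and lies between two elements of $B$. It follows that a branch contained in a convex branch is convex.

Call a vertex $v$ of $T$ a \emph{sink} if all branches pointing away from $v$ are convex. Call an edge of $T$ \emph{neutral} if both of its sides are convex. By the previous paragraph, the endpoints of a neutral edge are sinks, and every edge on the path between two sinks is neutral.

\medskip\noindent\textbf{Case 1.} There is no sink. Orient each edge of $T$ towards its nonconvex side. Every vertex has exactly one outgoing edge, so all edges point to one end. Any two leaves lie in a common branch facing away from this end, and that branch is convex. So the end determines $\prec$. The stabilizer of $\prec$ fixes this end.

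\medskip\noindent\textbf{Case 2.} There is a sink $v$. Then $\prec$ induces a cut of $\mathrm{Lk}(v)$, and is determined by $v$ and that cut. The two sides of a neutral edge are an initial and a final part of $\prec$; orient the edge from the first to the second. A sink has at most one incoming and one outgoing neutral edge. So the sinks span an oriented path, possibly a single vertex or infinite. The stabilizer of $\prec$ preserves this oriented path. It therefore fixes either an end, or a sink together with the induced cut of its link.

\medskip
There are at most $\kappa^{\aleph_0}$ ends. The stabilizer of an end embeds in $\Z$ by signed translation length, since no nontrivial element fixes a ray. This proves (1). An element as in (2) fixes no end, so any cut it fixes has $v$ as a sink and induces the given cut of $\mathrm{Lk}(v)$. This proves (2).

For an end $\omega$, the same formula defines a circular order on $\Gamma\cup\{\omega\}$. Setting $y\prec y'$ when $c(y,y',\omega)=1$ gives a cut fixed by the stabilizer of $\omega$. So hyperbolic elements fix cuts. Finally, the stabilizer of the axis of a hyperbolic element acts faithfully on that axis. If there are no elements of order two it is cyclic, and it is malnormal because its nontrivial elements all have this axis.
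\end{proof}

\subsection{Families of orderings and HNN extensions}
Call $g\in E$ \emph{primitive} if $\bar g$ generates a malnormal infinite cyclic subgroup of $\Gamma$. Two such subgroups that meet nontrivially are equal. For a thin ordering and primitive $g$, the stabilizer of the cut given by $I(g)$ is cyclic and contains $\bar g$, so it equals $\langle\bar g\rangle$.

\begin{definition}
A \emph{system} is a group $E$ of cardinality $\kappa$, with a central element $z$ and thin orderings ${<_x}\in\LO(E,z)$ for $x\in X$, such that:
\begin{enumerate}
\item $\Gamma$ has no element of order two, and each of its elements of infinite order lies in a malnormal cyclic subgroup;
\item the restriction of $<_x$ to any finitely generated subgroup is locally constant in $x$.
\end{enumerate}
\end{definition}

In a system, each primitive $g$ gives a continuous function $f_g:X\to\Z$, namely $f_g(x)=\rt_{<_x}(g)$.

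\begin{proposition}\label{HNN}
Let $E$ be a system. Choose primitive elements $(g_i)_{i\in R}$ so that the groups $C_i=\langle\bar g_i\rangle$ represent each conjugacy class of malnormal infinite cyclic subgroups of $\Gamma$ once. Suppose $R=R_0\sqcup R_1$, and let $i\mapsto i^*$ be a map $R_1\to R_0$ with $f_{g_i}=f_{g_{i^*}}$. Then the orderings $<_x$ extend so as to make
\[
E'=\langle E,\ t_i\ (i\in R_1)\mid [t_i,z]=id,\ t_ig_it_i^{-1}=g_{i^*}\rangle
\]
a system. Moreover, with $\Gamma'=E'/\langle z\rangle$:
\begin{enumerate}
\item the groups $C_j$, $j\in R_0$, remain malnormal and pairwise nonconjugate in $\Gamma'$;
\item if $j\in R_0$ is not of the form $i^*$, and $\bar g_j$ fixes only one cut of $\Gamma$ for $<_x$, then it fixes only one cut of $\Gamma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{The tree.} The group $\Gamma'$ is a multiple HNN extension of $\Gamma$, so it has no element of order two. Let $T$ be its Bass--Serre tree, with base vertex $o$ stabilized by $\Gamma$, and edges $e_i$ oriented from $o$ to $\bar t_io$. For each $i\in R_1$, the outgoing edges $\Gamma e_i$ at $o$ form a copy of $\Gamma/C_{i^*}$, and the incoming edges $\Gamma\bar t_i^{-1}e_i$ form a copy of $\Gamma/C_i$.

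By malnormality and nonconjugacy, a nontrivial element fixing an incoming edge at a vertex fixes no other edge there. So the fixed tree of a nontrivial elliptic element is a vertex, or a star with all edges directed away from its centre. In particular it contains no path of length three.

For nontrivial elements of $C_j$ with $j\in R_0$, the centre is $o$. An element conjugating one of these to another therefore lies in $\Gamma$, which proves (1). Each elliptic element of infinite order is conjugate into some $C_j$ with $j\in R_0$, so it lies in a malnormal cyclic subgroup.

\medskip\noindent\textbf{The link.} Fix $x$ and order $E$ by $<_x$. Introduce labels $0$ and $i^\pm$ for $i\in R_1$. Well-order them, independently of $x$, with $0$ least. Put
\[
I_0=\{y\mid y\leq_x id\},\qquad I_{i^-}=I(g_i),\qquad I_{i^+}=I(g_{i^*}).
\]
Let $\widetilde Y$ be the set of pairs $(gI_\ell,\ell)$ with $g\in E$ and $\ell$ a label. Order it first by inclusion and then by label. This order is $E$-invariant, and the pairs with label $0$ form an ordered copy of $E$. The cuts given by $I_{i^-}$ and $I_{i^+}$ have stabilizers $C_i$ and $C_{i^*}$. So $\widetilde Y/\langle z\rangle$ is identified with $\mathrm{Lk}(o)$, where $(I_{i^+},i^+)$ and $(I_{i^-},i^-)$ correspond to $e_i$ and $\bar t_i^{-1}e_i$. By Section \ref{cuts} this gives a $\Gamma$-invariant circular order on $\mathrm{Lk}(o)$, which we transport to the other vertices.

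A segment of $\widetilde Y$ meets $E$ in a segment $I$. It contains every pair $(I',\ell)$ with $I'\subsetneq I$, and no pair with $I'\supsetneq I$. The remaining pairs form a well-ordered set of size at most $\kappa$. So each cut of $\Gamma$ extends to at most $\kappa$ cuts of $\mathrm{Lk}(o)$. Their stabilizers are subgroups of its stabilizer, hence cyclic.

Construction \ref{planar} now gives a circular ordering $c'$ of $\Gamma'$ extending the circular ordering $c$ of $\Gamma$. By Lemma \ref{tree lemma}(3), hyperbolic elements also lie in malnormal cyclic subgroups.

In the situation of (2), $\bar g_j$ fixes no edge at $o$. So no pair in $\widetilde Y$ has first coordinate $I(g_j)$, and $\bar g_j$ fixes only one cut of $\mathrm{Lk}(o)$. Lemma \ref{tree lemma}(2) gives (2).

\medskip\noindent\textbf{The lift.} Define $\theta:E'\to\widetilde{\Gamma'}_{c'}$ by the inclusion $E\cong\widetilde\Gamma_c\subset\widetilde{\Gamma'}_{c'}$ and by $\theta(t_i)=(\bar t_i,0)$. The relation $t_ig_it_i^{-1}=g_{i^*}$ is respected, because the two sides map to lifts of the same element with the same translation number. So $\theta$ is an equivalence of extensions, and we extend $<_x$ by pulling back. Lemma \ref{tree lemma} shows that the extension is thin. Here the translation numbers of elliptic elements are computed after conjugating into $E$.

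\medskip\noindent\textbf{Dependence on $x$.} Any finitely generated subgroup of $E'$ lies in some $H'=\langle H,t_i\ (i\in F)\rangle$, where $F\subset R_1$ is finite and $H\leq E$ is a finitely generated subgroup containing $z$ and all $g_i,g_{i^*}$ for $i\in F$. It suffices to show that the ordering of $H$ determines that of $H'$.

The $\bar H'$-translates of the edges $e_i$ ($i\in F$) and of the edge to the leaf $id$ form a subtree of $T^+$. It contains the leaves in $\bar H'$, and its other vertices form the orbit $\bar H'o$. Britton's lemma gives $\bar H'\cap\Gamma=\bar H$. So the edges of this subtree at $o$ correspond to pairs $(hI_\ell,\ell)$, with $h\in H$ and $\ell$ equal to $0$ or to $i^\pm$ for some $i\in F$.

These segments are downward closures of subsets of $H$. Those subsets, and the inclusions between their downward closures, are determined by the ordering of $H$. Hence that ordering determines $c'$ on $\bar H'$. It also determines $\theta$ on the generators of $H'$, and therefore the ordering of $H'$.
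\end{proof}

\section{Groups with prescribed spaces of orderings}\label{realization}

We need one supply of thin orderings to start from.

\begin{lemma}\label{Fuchsian}
For $m,n\in\Z$ and $e\in\{0,\pm1\}$, the group $F(u,v)\times\langle z\rangle$ has a thin ordering with $\rt(u)=m$, $\rt(v)=n$ and $\rt(uv)=m+n+e$.
\end{lemma}
\begin{proof}
For either sign, the matrices $\bar u=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\bar v=\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$ freely generate a subgroup of $\mathrm{PSL}_2(\Z)$. Its lifts to the universal cover $\R$ of $\R\mathrm P^1$ form a copy of $F(u,v)\times\langle z\rangle$, with $z$ the unit translation. Order this group by the orbit of a point with trivial stabilizer. Being countable, it has at most $\cc$ segments. The stabilizer of a segment fixes its supremum in $\R$, so it is cyclic by discreteness. There are no elliptic elements, so translation numbers are integers. Thus the ordering is thin, and we may choose the lifts $u,v$ to have translation numbers $m,n$.

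By Lemma \ref{defect}, $\rt(uv)-m-n\in\{0,\pm1\}$. A lift with translation number $k$ has image in $\mathrm{SL}_2(\R)$ with trace of sign $(-1)^k$. Both displayed matrices have trace $2$, and their product has trace $2\pm4$. So the plus sign gives $e=0$, and the minus sign gives one of $e=\pm1$. Conjugating by a reflection gives the other.
\end{proof}

Let $A$ be the group of continuous functions $X\to\Z$, with $\Z$ identified with the constants. Then $|A|\leq\kappa$. Fix $x_0\in X$ and put $A_0=\{f\in A\mid f(x_0)=0\}$.

\begin{construction}\label{base}
Let $E_0$ be the free product, amalgamated over $\langle z\rangle$, of the following groups, each equipped with a thin ordering for every $x\in X$.
\begin{itemize}
\item For each ordinal $\alpha<\kappa$, an infinite cyclic group $\langle s_\alpha\rangle$ with $s_\alpha^3=z$ and $s_\alpha>id$.
\item The group $\langle b\rangle\times\langle z\rangle\cong\Z^2$, with $\langle b\rangle$ convex and $b<id<z$.
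\item For each triple $j=(f,f',e)\in A^3$ with $|e|\leq1$, a group $F(u_j,v_j)\times\langle z\rangle$. It carries a fixed choice of the ordering in Lemma \ref{Fuchsian} for the values $f(x),f'(x),e(x)$.
\end{itemize}
Then $\Gamma_0=E_0/\langle z\rangle$ is a free product of copies of $\Z/3\Z$, $\Z$ and $F_2$. Represent it by a star-shaped graph of groups, with trivial groups on the centre and on the edges. Let $T$ be the Bass--Serre tree, and $o$ the base vertex over the centre.

Give $\mathrm{Lk}(o)$ the circular order induced by a well-ordering, independent of $x$, in which the edges towards the factors $\langle\bar s_\alpha\rangle$ occur in the order of $\alpha$. The link at the vertex of a factor is a copy of that factor, and carries its circular ordering. Construction \ref{planar} gives $c_x\in\CO(\Gamma_0)$ extending the circular orderings of the factors. Their lifts combine to an equivalence of extensions from $E_0$ to $\widetilde{(\Gamma_0)}_{c_x}$, and we let $<_x$ be the pulled back ordering.
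\end{construction}

This makes $E_0$ a system. Thinness and condition (1) follow from Lemma \ref{tree lemma}, together with the malnormality of free factors and of maximal cyclic subgroups of free groups. For condition (2), consider the subgroup generated by finitely many factors. Paths between its leaves pass only through its translates of $o$ and of the vertices of those factors. So its ordering depends only on the orderings of those factors, which are locally constant in $x$.

The elements $b$, $s_0s_1$, $u_j$, $v_j$, $u_jv_j$ are primitive, and their images generate pairwise nonconjugate subgroups. Since $\bar b$ fixes only one cut of $\langle\bar b\rangle$, it fixes only one cut of $\Gamma_0$, by Lemma \ref{tree lemma}(2). Define elements $a_f$ for all $f\in A$ by
\[
a_{f+k}=u_{(f,0,0)}z^k\qquad(f\in A_0,\ k\in\Z).
\]
Thus $\rt_{<_x}(a_f)=f(x)$.

\begin{construction}\label{tower}
Obtain $E_{n+1}$ from $E_n$ by Proposition \ref{HNN}, as follows. The elements indexed by $R_0$ are $b$ and the $a_f$ with $f\in A_0$; part (1) of the proposition allows this choice at every stage. Multiply each other representative $g_i$ by a power of $z$ so that $f_{g_i}\in A_0$, and set $g_{i^*}=a_{f_{g_i}}$. When $n=0$, choose the representatives to include $s_0s_1$ and all $u_j,v_j,u_jv_j$, up to powers of $z$.

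Put $G=\bigcup E_n$. Then $|G|=\kappa$, and each $x\in X$ gives an ordering ${<_x}\in\LO(G,z)$. Write $\rho_x$ for its translation number.
\end{construction}

The group $G$ has the following properties, where $\Gamma_n=E_n/\langle z\rangle$.
\begin{enumerate}
\item[(a)] If $g\in E_n$, and $\bar g$ has infinite order and is not conjugate in $\Gamma_n$ into $\langle\bar b\rangle$, then $g$ is conjugate in $G$ to some $a_f^mz^k$.
\item[(b)] If $f,f',e\in A$ and $|e|\leq1$, then $a_{f+f'+e}$ is the product of a conjugate of $a_f$ and a conjugate of $a_{f'}$.
\item[(c)] The element $s_0s_1$ is conjugate to $a_k$ for some constant $k$.
\item[(d)] For every $n$ and $x$, the element $\bar b$ fixes only one cut of $\Gamma_n$.
\end{enumerate}
Property (c) holds because the ordering of $\langle s_0,s_1\rangle$ does not depend on $x$.

\begin{proposition}\label{rigid}
Every left-ordering of $G$ with $z>id$ belongs to $\LO(G,\rho_x)$ for a unique $x\in X$.
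\end{proposition}
\begin{proof}
We first show that $z$ is cofinal. Let $N$ be the normal subgroup generated by the elements whose images in $G/\langle z\rangle$ have finite order. It contains $z$, and it contains $a_0$ by (c). By (b), $a_f\in N$ implies $a_{f+e}\in N$ whenever $|e|\leq1$. Functions in $A$ are bounded, so every $a_f$ lies in $N$. By (a) we get $bs_0\in N$, hence $b\in N$, and then $N=G$.

The elements lying between two powers of $z$ form a subgroup, by the calculation in the proof of Lemma \ref{index}. If $g^m\in\langle z\rangle$ with $m\geq1$, then $g$ belongs to this subgroup, since it lies between $id$ and $g^m$. Such elements generate $G$, so $z$ is cofinal.

Let $\rho$ be the translation number, and put $\Phi(f)=\rho(a_f)$. Then $\Phi(f+1)=\Phi(f)+1$. By (b) and Lemma \ref{defect},
\begin{equation}\label{MW}
|\Phi(f+f'+e)-\Phi(f)-\Phi(f')|\leq1\qquad\text{whenever }|e|\leq1,
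\end{equation}
with strict inequality if $\Phi(f)\notin\Z$. The cases $e=1$ and $e=-1$ together show that $\Phi$ is additive, and so $\Phi(1)=1$. Equality then holds in \eqref{MW} for $e=1$, so $\Phi$ takes integer values.

For a clopen set $V\subset X$ with indicator function $1_V$, taking $e=2\cdot1_V-1$ gives $|2\Phi(1_V)-1|\leq1$. Hence $\Phi(1_V)\in\{0,1\}$. The sets $V$ with $\Phi(1_V)=1$ form an ultrafilter of clopen sets, which by compactness consists of the clopen neighbourhoods of a unique point $x$. Therefore $\rho(a_f)=f(x)=\rho_x(a_f)$ for all $f$.

It follows that $\rho=\rho_x$ on the elements described in (a). These include $b^ms_0$ for $m\geq1$, so Lemma \ref{defect} gives $m|\rho(b)-\rho_x(b)|\leq2$ for all $m$. Thus $\rho(b)=\rho_x(b)$. Finally, if $g^m=z^k$ with $m\geq1$, then $\rho(g)=k/m=\rho_x(g)$. So $\rho=\rho_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
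Let $\pi$ send the orderings in $\LO(G,\rho_x)$, and their reverses, to $x$. By Proposition \ref{rigid}, this defines $\pi$ on all of $\LO(G)$. For clopen $V\subset X$, an ordering lies in $\pi^{-1}(V)$ exactly when $a_{2\cdot1_V-1}$ and $z$ have the same sign. So $\pi$ is continuous. Fix $x\in X$.

\medskip\noindent\textbf{The size of a fibre.} An ordering of $G$ is determined by its restrictions to the groups $E_n$. So \eqref{thin count} gives $|\LO(G,\rho_x)|\leq(\kappa^{\aleph_0})^{\aleph_0}=\kappa^{\aleph_0}$.

For the reverse inequality, let $c$ be the circular ordering of $G/\langle z\rangle$ induced by $<_x$. By Lemma \ref{class}(2), it suffices to find $\kappa^{\aleph_0}$ orderings in its semiconjugacy class. This class is compact and contains the conjugates $c^w(y_1,y_2,y_3)=c(y_1w,y_2w,y_3w)$. There are $\kappa^{\aleph_0}$ sequences $(\alpha_n)$ of odd ordinals below $\kappa$ with $\alpha_n\neq\alpha_{n+1}$. For each, put $w_n=\bar s_{\alpha_1}\cdots\bar s_{\alpha_n}$ and choose a cluster point of $(c^{w_n})$.

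Suppose two sequences first differ in position $m+1$, with entries $\alpha<\alpha'$. Put $\beta=\alpha+1$, so that $0<\alpha<\beta<\alpha'$. For $n>m$, evaluate $c^{w_n}$ on the triple $(w_m^{-1},\bar s_0w_m^{-1},\bar s_\beta w_m^{-1})$. In the tree of Construction \ref{base}, the three resulting leaves have median $o$. They lie in the directions $(\alpha,0,\beta)$ for the first sequence and $(\alpha',0,\beta)$ for the second. The values are $-1$ and $1$ respectively, so the two cluster points differ. This proves (1).

\medskip\noindent\textbf{The set $U_z\cap U_b$.} We show that $b$ is positive in exactly one member of $\LO(G,\rho_x)$. For existence, apply Lemma \ref{class}(3) to the segment $I(b)$ of $(G,<_x)$, with the reverse of $<_x$ on its stabilizer.

For uniqueness it suffices to work in each $(E_n,<_x)$. An ordering in $\LO(E_n,\rho_x)$ with $b$ positive has the form $<_{I,\prec}$, where $bI\supseteq I$. Let $I^+=I(b)$, and let $I^-$ be the segment of elements below all powers of $b$. Both are $b$-invariant, so (d) gives $I^+=z^kI^-$ for some $k\geq1$. Translating $I$ by a power of $z$ does not change $<_{I,\prec}$, so we may assume $I^-\subsetneq I\subseteq I^+$.

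Then $I$ contains a power of $b$. Since $b^{-1}I\subseteq I$ and $b<_xid$, it contains all larger powers, and $I=I^+$. The stabilizer of $I^+$ is $\langle b\rangle$, because $b$ is primitive. So the ordering is determined by the sign of $b$.

Thus $\pi$ restricts to a continuous bijection from the compact space $U_z\cap U_b$ to $X$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2) implies (1), since $\LO(G)$ is a semiconjugacy class. (1) implies (3) by Theorem \ref{lower}, since a class is compact and $\{0,\pm1\}^{G^3}$ embeds in $\{0,1\}^\kappa$. If (3) holds, apply Theorem \ref{realize} to a closed set of cardinality $\lambda$. The resulting group has $\lambda\cdot\kappa^{\aleph_0}=\lambda$ left-orderings.
\end{proof}

\begin{corollary}\label{cardinals}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\lambda^{\aleph_0}=\lambda$, there is a group with $|G|=|\LO(G)|=\lambda$. This applies to $\cc$, to $\cc^+$, and to $\beth_{\omega_1}$, which is not a power of two.
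\item If $\lambda$ is a strong limit cardinal of countable cofinality, such as $\aleph_0$ or $\beth_\omega$, then no semiconjugacy class has cardinality $\lambda$.
\end{enumerate}
Under the generalized continuum hypothesis, the infinite cardinalities of semiconjugacy classes are therefore exactly the cardinals of uncountable cofinality.
\end{corollary}
\begin{proof}
For (1), apply Theorem \ref{realize} with $\kappa=\lambda$ and $X$ a point. In (2), $\lambda\leq2^\kappa$ forces $\kappa\geq\lambda$, and then $\kappa^{\aleph_0}>\lambda$ by K\"onig's theorem.
\end{proof}

\begin{remark}
The last sentence of Corollary \ref{cardinals} does need a set-theoretic hypothesis. There are models of the continuum hypothesis containing a Kurepa tree with exactly $\aleph_\omega$ cofinal branches; see \cite{Po, PS}. The downward closed chains of such a tree form a closed subset of $\{0,1\}^{\aleph_1}$ with $\aleph_\omega$ points. So in these models some group of cardinality $\aleph_1$ has exactly $\aleph_\omega$ left-orderings.
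\end{remark}

Taking $X$ to be a point, or the ordinal space $\omega^\alpha+1$, in Theorem \ref{realize}(2) gives:

\begin{corollary}
There are groups of every infinite cardinality admitting an isolated left-ordering. For every countable ordinal $\alpha$, there is a countable group $G$ such that $\LO(G)$ has a point of Cantor--Bendixson rank exactly $\alpha$.
\end{corollary}

Our groups are increasing unions of HNN extensions, and are not finitely generated.

\begin{question}
Is every totally disconnected compact metrizable space homeomorphic to a clopen subset of $\LO(G)$ for some finitely generated group $G$?
\end{question}

\end{document}
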